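\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Sharp dimension-free comparison of local times of Markov chains and i.i.d.\ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
Consider a stationary Markov chain on an arbitrary measurable space, with transition density~$p$ relative to its invariant law. We prove that, at every time, its field of local times is within total variation distance $20\|p-1\|_{L^2}$ of that of an i.i.d.\ sample. For every reversible chain, this gives the largest distance over time up to a universal factor. It removes the metric entropy factor, the regularity assumptions and the supremum norm from a theorem of de~Bernardini, Gallesco and Popov. We also settle their conjecture on chains that do not regenerate in one step: for $p\in L^2$, the distance stays away from~$1$ if and only if the transition operator has norm less than~$1$ on centered functions. The upper bounds come from a single relative entropy estimate.
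\end{abstract}

\section{Introduction}

This paper asks how well a Markov chain can be told apart from an i.i.d.\ sample of its invariant law, when one is told how often each state was visited but not in which order. De~Bernardini, Gallesco and Popov~\cite{BGP} discovered that this can be hard no matter how long one observes. Let $L_n^X$ and $L_n^Y$ be the two fields of local times at time~$n$. Suppose that the state space is a compact metric space with covering numbers at most $\varphi r^{-\beta}$, that the transition density~$p$ is $\gamma$-H\"older with constant~$\kappa$, and that~$p$ and the starting density are uniformly within $\eps\le\frac12$ of~$1$. Their Theorem~2.4 states that, for all~$n$,
\begin{equation}\label{old}
\dtv(L_n^X,L_n^Y)\le C\eps\sqrt{1+\ln(\varphi2^\beta)+\frac\beta\gamma\ln\frac{\kappa\vee(2\eps)}{\eps}},
\end{equation}
with $C$ universal. Their Theorem~2.6 shows that the distance stays away from~$1$ for any $\eps<1$. They conjecture that this last condition can be replaced by a suitable assumption on mixing.

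An example shows what is missing from~\eqref{old}. On $\Sigma=\{-1,1\}^d$ with the uniform law, take $p(x,y)=\prod_{l\le d}(1+\lambda x_ly_l)$ with $\lambda>0$ small. Here $\eps=(1+\lambda)^d-1$, and \eqref{old} with the discrete metric gives a bound of order $\lambda d^{3/2}$. On the other hand, each of the $d$ coordinate sums has asymptotic variance $\frac{1+\lambda}{1-\lambda}$ instead of~$1$, which accounts for a distance of order only $\lambda\sqrt d$. When this number is small, it is also the order of the $L^2$ norm of $p-1$. We prove that this norm is an upper bound for every chain, up to a universal factor, and that it is the true answer for every reversible one.

The proof of~\eqref{old} refines the soft local times of~\cite{PT}, and the method was applied to random interlacements in~\cite{BGP2}. To our knowledge, \eqref{old} has remained the best general bound. For two states, precise estimates are in~\cite{CR}; for discrete normal approximation on a fixed finite space, see~\cite{BX}. Dimension-free bounds are known in two related problems where the data are independent before being shuffled. These are the broken sample problem of Bai and Hsing~\cite{BH} (see also Jiao, Wu and Xu~\cite{JWX}) and the permutation mixtures of Han and Niles-Weed~\cite{HNW}.

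Our proof uses no coupling. The likelihood ratio of the local times is a weighted count of Hamiltonian paths. We expose the edges of the path one by one, an idea taken from Radhakrishnan's entropy proof of Br\'egman's theorem~\cite{Rad}; see Cuckler and Kahn~\cite{CK} for Hamiltonian cycles. By itself this loses a factor $\ln n$. To avoid the loss, we stop the exposure early and compare what remains with a permanent, which we estimate by the cycle computation of~\cite{BH}. The error is governed by a problem of the same kind for a faster chain, and the tensor power trick closes the recursion.

\section{Notations and results}

Let $(\Sigma,\mathcal B)$ be any measurable space. Let $X=(X_i)_{i\ge1}$ be a Markov chain with starting law~$\V$, an invariant probability measure~$\Pi$, and transition kernel $p(x,y)\Pi(dy)$, where $p$ is jointly measurable. Let $Y=(Y_i)_{i\ge1}$ be i.i.d.\ with law~$\Pi$. We regard the local times as the point measures
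\[
L_n^X=\sum_{i=1}^n\delta_{X_i},\qquad L_n^Y=\sum_{i=1}^n\delta_{Y_i}.
\]
We write $\dtv$ and $\KL$ for the total variation distance and the relative entropy between the laws of two random elements. The symbol $\|\cdot\|_2$ denotes the $L^2$ norm, possibly infinite, with respect to the appropriate power of~$\Pi$. Our main result needs no further assumption.

\begin{thm}\label{T1}
For all $n\ge1$,
\begin{equation}\label{upper}
\dtv(L_n^X,L_n^Y)\le\|\V-\Pi\|_{\TV}+20\,\|p-1\|_2 .
\end{equation}
If the chain is reversible, then
\begin{equation}\label{lower}
\sup_{n\ge1}\dtv(L_n^X,L_n^Y)\ge\frac1{201}\min\big\{1,\ \|\V-\Pi\|_{\TV}+\|p-1\|_2\big\}.
\end{equation}
\end{thm}

In particular, the right-hand side of~\eqref{old} can be replaced by $21\eps$. For small~$\eps$ the constant improves, and only the symmetric part $\bar p(x,y)=\frac12(p(x,y)+p(y,x))$ matters to first order.

\begin{prop}\label{P1}
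Suppose that $\V=\Pi$ and $\sup_x\|p(x,\cdot)-1\|_2\le\eps\le\frac1{10}$. Then, for all $n\ge1$,
\[
\dtv(L_n^X,L_n^Y)\le\tfrac1{\sqrt2}\|\bar p-1\|_2+15\eps^2 .
\]
\end{prop}

Taking $p-1$ small and antisymmetric, we see that reversibility cannot be dropped from~\eqref{lower}.

We turn to chains that are far from i.i.d., for which we use

\begin{assump}\label{A1}
The density $p$ belongs to $L^2(\Pi\otimes\Pi)$.
\end{assump}

This follows from the compactness and H\"older assumptions of~\cite{BGP}, which make~$p$ bounded. Let $P$ be the transition operator, and let $1\ge s_1\ge s_2\ge\cdots$ be its singular values on the space $L^2_0$ of centered functions in $L^2(\Pi)$. When $s_1<1$, set
\begin{equation}\label{Theta}
\Theta=\sum_{j\ge1}\frac{s_j^2}{1-s_j}\le\frac{\|p-1\|_2^2}{1-s_1}.
\end{equation}

\begin{thm}\label{T2}
Under Assumption~\ref{A1}, the following hold.
\begin{itemize}
\item[(i)] If $s_1<1$ and $\V=\Pi$, then
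\[
\sup_{n\ge1}\KL(L_n^X\,\|\,L_n^Y)\le750\,\Theta .
\]
If moreover $P$ is self-adjoint with nonnegative spectrum, this supremum is at least $\Theta/2$.
\item[(ii)] If $s_1<1$ and $\alpha:=1-\|\V-\Pi\|_{\TV}>0$, then, for all $n\ge1$,
\[
\dtv(L_n^X,L_n^Y)\le1-\alpha\exp\Big(-\frac{1+750\,\Theta}{\alpha}\Big).
\]
\item[(iii)] If $s_1=1$ and $\V\ll\Pi$, then $\dtv(L_n^X,L_n^Y)\to1$ as $n\to\infty$.
\end{itemize}
\end{thm}

In Theorem~2.6 of~\cite{BGP} one has $\alpha\ge\frac12$ and $\Theta\le\eps^2/(1-\eps)$, so (ii) gives that result with an explicit constant depending only on~$\eps$. Together, (ii) and~(iii) show that the exact condition sought in the conjecture of~\cite{BGP} is $s_1<1$. For reversible chains, $1/(1-s_1)$ is the absolute relaxation time. Without reversibility, a bound on the mixing time is not enough. Indeed, let $X_i=(\xi_i,\xi_{i+1})$ for independent fair bits~$\xi_i$. This chain is exactly stationary after two steps, yet its numbers of visits to $(0,1)$ and $(1,0)$ never differ by more than one.

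Section~\ref{S_sys} introduces a class of models that is stable under the operations we need. Section~\ref{S_per} contains the comparison with the permanent, and Section~\ref{S_ent} proves the entropy bound for the whole class. Theorem~\ref{T1} and Proposition~\ref{P1} are proved in Section~\ref{S_T1}, and Theorem~\ref{T2} in Section~\ref{S_T2}.

We use some standard facts throughout. Relative entropy is convex, does not increase under measurable maps, and is superadditive over coordinates when the reference measure is a product. It satisfies Pinsker's inequality $2\dtv^2\le\KL$ and, for $f\ge0$,
\begin{equation}\label{DV}
\int\ln f\,dQ\le\KL(Q\|\mu)+\ln\int f\,d\mu .
\end{equation}
Let $\|A\|_{(q)}$ be the $\ell^q$ norm of the singular values of an operator~$A$. Then $|\tr A|\le\|A\|_{(1)}$ and, for contractions $T_0,\dots,T_r$ and $q\ge1$, H\"older's inequality (see~\cite[Chapter~2]{Sim}) gives
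\begin{equation}\label{Holder}
\|T_0A_1T_1\cdots A_rT_r\|_{(q)}\le\|A_1\|_{(qr)}\cdots\|A_r\|_{(qr)} .
\end{equation}

\section{Chains along a random cycle}\label{S_sys}

\subsection{Systems}

By a \emph{kernel} we mean a nonnegative function in $L^2(\Pi\otimes\Pi)$ both of whose marginals equal~$1$ a.e. We identify it with its integral operator, a contraction of $L^2(\Pi)$, written with the corresponding capital letter. The constant kernel~$1$ is called \emph{trivial}, and its operator is denoted by~$\Pi$. If $T$ is a kernel or the identity, put $T^\circ=T-\Pi$. Then $T^\circ$ is a contraction, $(TT')^\circ=T^\circ T'^\circ$, and $T^\circ\Pi=\Pi T^\circ=0$.

A \emph{system} of size $k\ge2$ is a family $\M=(B_i,P_i)_i$ of $k$ \emph{items}. Each $P_i$ is a kernel, each $B_i$ is a kernel or the identity, and at least one of these $2k$ operators is trivial. Its reference measure is
\[
\mu=\bigotimes_i\Pi(du_i)B_i(u_i,dv_i).
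\]
Let $c$ be uniform among the $(k-1)!$ permutations of the items that consist of a single cycle. Given~$c$, let $Z=(u_i,v_i)_i$ have density
\[
\prod_iw_{i,c(i)},\qquad\text{where }w_{ij}=p_i(v_i,u_j),
\]
with respect to~$\mu$. To see that this is a probability density, arrange the variables on the cycle
\[
\cdots\longrightarrow u_i\xrightarrow{\ B_i\ }v_i\xrightarrow{\ P_i\ }u_{c(i)}\longrightarrow\cdots
\]
and cut one trivial link. What remains is an inhomogeneous Markov chain with all one-dimensional marginals equal to~$\Pi$.

The unconditional density of~$Z$, and its relative entropy with respect to~$\mu$, are
\[
H=\frac1{(k-1)!}\sum_{c'\text{ cyclic}}\ \prod_iw_{i,c'(i)},\qquad D(\M)=\IE\ln H .
\]
We measure the dependence in~$\M$ by
\[
t_q=\max_i\|P_i^\circ\|_{(q)}^q\quad(q=2,3,\dots),\qquad\Theta(\M)=\sum_{q\ge2}t_q .
\]
The sequence $(t_q)$ is nonincreasing. We have
\begin{equation}\label{oneedge}
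\IE[\ln w_{i,c(i)}\mid c]=\iint p_i\ln p_i\,d\Pi\,d\Pi\le\|p_i-1\|_2^2\le\Theta(\M);
\end{equation}
if $P_i$ is the link that was cut, both sides of the equality vanish. By convexity,
\begin{equation}\label{apriori}
0\le D(\M)\le k\,\Theta(\M).
\end{equation}
Our aim is to replace $k$ by a universal constant.

\begin{lem}\label{L_corr}
For every item~$i$, we have $\sum_{j\ne i}|\IE w_{ij}-1|\le2\Theta(\M)$.
\end{lem}

\begin{proof}
Condition on~$c$ and let $j=c^r(i)$, $1\le r\le k-1$. The arc from $v_i$ to $u_j$ contains $r$ of the links~$P_l$, and the arc from $u_j$ to $v_i$ contains the other $k-r$. One of these arcs avoids the cut; let $T$ be the product of the operators along it. The density of $(v_i,u_j)$ is the kernel of~$T$ or of~$T^*$. Hence $\IE[w_{ij}\mid c]-1$ equals $\tr((P_i^\circ)^*T^\circ)$ or $\tr(P_i^\circ T^\circ)$. By~\eqref{Holder}, its absolute value is at most $t_{r+1}+t_{k-r+1}$. Sum over~$r$ and average over~$c$.
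\end{proof}

\subsection{Gluing two items}

Let $k\ge3$ and $i\ne j$. The system $\M^{ij}$, of size $k-1$, is obtained by replacing items $i$ and~$j$ with the single item $(B_iP_iB_j,P_j)$, whose variables are $(u_i,v_j)$. Clearly $\Theta(\M^{ij})\le\Theta(\M)$. Integrating out $v_i$ and~$u_j$ shows that, given $c(i)=j$, the contracted cycle and the remaining variables have the law associated with~$\M^{ij}$.

Let $H^{ij}$ be the function $H$ of $\M^{ij}$, viewed as a function of~$Z$. Given $c(i)=j$, the density of~$Z$ with respect to~$\mu$ is $w_{ij}H^{ij}$. So, by~\eqref{oneedge},
\begin{equation}\label{condent}
\KL\big(\IP[Z\in\cdot\mid c(i)=j]\ \big\|\ \mu\big)\le\Theta(\M)+D(\M^{ij}).
\end{equation}
Moreover, $J:=c(i)$ is uniform on the items other than~$i$, and Bayes' formula gives $\IP[J=j\mid Z]=w_{ij}H^{ij}/((k-1)H)$. Therefore, for nonnegative functions $f_j$ of~$Z$,
\begin{equation}\label{Bayes}
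\IE\Big[\frac{H}{H^{iJ}}\,f_J\Big]\le\frac1{k-1}\sum_{j\ne i}\IE[w_{ij}f_j].
\end{equation}

\begin{lem}\label{L_glue}
For $k\ge3$ and every item~$i$,
\[
D(\M)\le\IE D(\M^{iJ})+\frac{2\Theta(\M)}{k-1}.
\]
\end{lem}

\begin{proof}
The difference $D(\M)-\IE D(\M^{iJ})$ equals $\IE\ln(H/H^{iJ})$. Apply $\ln x\le x-1$, then~\eqref{Bayes} with $f_j\equiv1$, and finally Lemma~\ref{L_corr}.
\end{proof}

\subsection{The dual system}

Call $\M$ \emph{smooth} if all the $B_i$ are kernels. In that case its \emph{dual} is the system $\M^*=(P_i^*,B_i^*)_i$. Put $y_i=u_{c(i)}$. Given~$c$, the density of all the variables with respect to $\Pi^{\otimes2k}$ is
\[
\prod_ib_i(u_i,v_i)\,p_i(v_i,u_{c(i)})=\prod_ip_i^*(y_i,v_i)\,b_i^*(v_i,y_{c^{-1}(i)}).
\]
Thus $c^{-1}$ and $Z^*=(y_i,v_i)_i$ are the cycle and the variables of~$\M^*$. The reference measure of~$\M^*$ is
\[
\mu^*=\bigotimes_ip_i(v_i,y_i)\,\Pi(dv_i)\Pi(dy_i).
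\]
Observe that $\Theta(\M^*)$ depends only on the $B_i$, so that gluing can make it small.

\section{Comparison with the permanent}\label{S_per}

Fix $N\ge2$. Let $K=K_N$ be the smallest nonnegative number such that
\begin{equation}\label{defK}
D(\M)\le K\,\Theta(\M)
\end{equation}
for all systems of size at most~$N$ with $\Theta(\M)<\infty$, on all the spaces $(\Sigma^m,\Pi^{\otimes m})$, $m\ge1$. By~\eqref{apriori}, $K\le N$. All our estimates apply on each of these spaces.

In this section $\M$ is smooth, has size $k\le N$, and both $\theta=\Theta(\M)$ and $\theta^*=\Theta(\M^*)$ are finite. Define
\[
G=\frac1{k!}\sum_\tau\prod_iw_{i,\tau(i)},\qquad\Delta(\M)=\IE\ln\frac HG,
\]
where $\tau$ runs over all permutations of the items. Both $\ln H$ and $\ln G$ are integrable. Indeed, both sums contain the term $\prod_iw_{i,c(i)}$, whose logarithm is integrable, and every $w_{ij}$ is integrable because $(v_i,u_j)$ has a density in~$L^2$. Since $H\le kG$, we have
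\begin{equation}\label{Deltatriv}
\Delta(\M)\le\ln k .
\end{equation}

A permanent does not depend on the order of the columns. Hence $G$ is also the normalized permanent of the matrix $\hat w_{ij}=p_i(v_i,y_j)$, and so it is a function of~$Z^*$. This is its advantage over~$H$.

\begin{lem}\label{L_per}
We have $\int G\,d\mu^*\le e^\theta$, and consequently
\[
D(\M)\le\Delta(\M)+\theta+K\theta^* .
\]
\end{lem}

\begin{proof}
As in~\cite{BH}, the integral of each term factorizes over the cycles of~$\tau$:
\[
\int G\,d\mu^*=\frac1{k!}\sum_\tau\ \prod_{(i_1\dots i_r)\text{ cycle of }\tau}\tr\big(P_{i_1}^*P_{i_1}\cdots P_{i_r}^*P_{i_r}\big).
\]
Each trace is nonnegative, and at most $1+t_{2r}$ by~\eqref{Holder}. By the cycle index formula, the integral is at most the coefficient of $z^k$ in
\[
\exp\Big(\sum_{r\ge1}(1+t_{2r})\frac{z^r}r\Big)=\frac1{1-z}\exp\Big(\sum_{r\ge1}t_{2r}\frac{z^r}r\Big).
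\]
This coefficient is at most $\exp(\sum_rt_{2r}/r)\le e^\theta$. Now \eqref{DV}, applied to the law of~$Z^*$, gives $\IE\ln G\le D(\M^*)+\theta\le K\theta^*+\theta$.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{L_glue} for~$\Delta$. Here the coefficient of $1/(k-1)$ is small when $k$ is large and $\theta^*$ is small.

\begin{lem}\label{L_Delta}
Let $k\ge3$ and $\eta=\frac1k+\sqrt{(1+K)\theta^*/2}$. For every item~$i$, with $J=c(i)$,
\[
\Delta(\M)\le\IE\Delta(\M^{iJ})+\frac{1\wedge\big(2e^{2\theta/3}\eta^{1/3}\big)}{k-1}.
\]
\end{lem}

\begin{proof}
Let $G^{ij}$ be the permanent of $w$ with row~$i$ and column~$j$ removed, divided by $(k-1)!$. For $j\ne i$, this is the function $G$ of~$\M^{ij}$. Put $g_j=w_{ij}G^{ij}/G$. Expansion along row~$i$ gives $\sum_jg_j=k$. By $\ln x\le x-1$ and~\eqref{Bayes} with $f_j=G^{ij}/G$,
\[
\Delta(\M)-\IE\Delta(\M^{iJ})\le\frac{k-\IE g_i}{k-1}-1=\frac{1-\IE g_i}{k-1}.
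\]
Since $g_i\ge0$, it remains to prove
\begin{equation}\label{goal}
\IE g_i\ge1-2e^{2\theta/3}\eta^{1/3}.
\end{equation}

Define $\hat G^{ij}$ and $h_j=\hat w_{ij}\hat G^{ij}/G$ in the same way from the matrix~$\hat w$, with $h_j=0$ where $G=0$. These are functions of~$Z^*$, and $g_i=h_{c^{-1}(i)}$ because $u_i=y_{c^{-1}(i)}$. We first study them under~$\mu^*$.

Write $\lambda=\Pi^{\otimes2k}$. If $F\ge0$ is symmetric in the variables~$y_j$, then symmetrizing the density of~$\mu^*$ gives
\begin{equation}\label{sym}
\int F\,d\mu^*=\int FG\,d\lambda .
\end{equation}
In particular $\int G^{-1}d\mu^*\le1$. Under~$\mu^*$, the variables $\hat w_{ii}$ and $\hat G^{ii}$ are independent. The first has mean at most $1+t_2\le e^\theta$. The second has mean at most $e^\theta$, by the computation in Lemma~\ref{L_per}. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{sqrt}
\int\sqrt{h_i}\,d\mu^*\le e^\theta .
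\end{equation}
For $M>0$, let $\psi(x)=1\wedge(M/x)$, with $\psi(0)=1$. Then $x\psi(x)=x\wedge M$ and $\psi(x)\ge1-\sqrt{x/M}$. The sum $\sum_j(h_j\wedge M)$ is symmetric in the~$y_j$, so \eqref{sym} gives
\begin{align}
\frac1k\sum_j\int(h_j\wedge M)\,d\mu^*
&=\frac1k\sum_j\int\psi(h_j)\,\hat w_{ij}\hat G^{ij}\,d\lambda\nonumber\\
&=\frac1{k!}\sum_\tau\int\psi(h_{\tau(i)})\prod_l\hat w_{l,\tau(l)}\,d\lambda\nonumber\\
&=\int\psi(h_i)\,d\mu^*\ \ge\ 1-\frac{e^\theta}{\sqrt M}.\label{trunc}
\end{align}
In the last line we relabelled the $y_j$ by~$\tau$ and then used~\eqref{sqrt}.

We return to the true law. Apply \eqref{condent} to $\M^*$ and \eqref{defK} to $(\M^*)^{ij}$. They show that the law of~$Z^*$ given $c^{-1}(i)=j$ has relative entropy at most $(1+K)\theta^*$ with respect to~$\mu^*$. By Pinsker's inequality and~\eqref{trunc},
\begin{align*}
\IE g_i&\ge\frac1{k-1}\sum_{j\ne i}\int(h_j\wedge M)\,d\mu^*-M\sqrt{(1+K)\theta^*/2}\\
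&\ge1-\frac{e^\theta}{\sqrt M}-M\eta,
\end{align*}
since the term $j=i$ contributes at most $M/k$ to~\eqref{trunc}. The choice $M=(e^\theta/\eta)^{2/3}$ gives~\eqref{goal}.
\end{proof}

\section{Controlling the entropy of a system}\label{S_ent}

This section is devoted to the following estimate.

\begin{prop}\label{P_main}
Every system satisfies $D(\M)\le750\,\Theta(\M)$.
\end{prop}

We first describe the order in which items are glued.

\subsection{Gluing the shortest item}

Let $\M$ have size $n\le N$ and $\theta=\Theta(\M)<\infty$. Give each item length~$1$, and let lengths add under gluing. Define random systems $\M_n=\M,\M_{n-1},\dots,\M_2$ as follows. For $k\ge3$, take an item~$i$ of minimal length in~$\M_k$, breaking ties by a fixed rule. Choose $J$ uniformly among the other items, and set $\M_{k-1}=\M_k^{iJ}$. Let $\ell_k$ be the minimal length in~$\M_k$; it can only grow as $k$ decreases.

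\begin{lem}\label{L_rounds}
For every integer $m\ge0$,
\[
\IE\sum_{k=3}^n\frac{\mathbf 1\{2^m\le\ell_k<2^{m+1}\}}{k-1}\le\frac32 .
\]
Moreover, if $\ell_k\ge2$, then $\M_k$ is smooth and $\Theta(\M_k^*)\le\theta/(\ell_k-1)$.
\end{lem}

\begin{proof}
Let $a_k$ count the items of~$\M_k$ with length less than $2^{m+1}$. Suppose that $k\ge3$ and $2^m\le\ell_k<2^{m+1}$. The next item created has length at least $2^{m+1}$. So, given the past, $a_{k-1}$ has mean
\[
a_k-1-\frac{a_k-1}{k-1}=(a_k-1)\frac{k-2}{k-1}.
\]
Equivalently, $\frac{a_k}{k-1}-\frac{a_{k-1}}{k-2}$ has conditional mean $\frac1{k-1}$. The values of~$k$ in question are consecutive, so these differences telescope. Their sum is at most $\max_{k\ge3}\frac k{k-1}=\frac32$, which proves the first claim.

Now let $r=\ell_k-1\ge1$. Each operator $B$ of~$\M_k$ is a product with at least $r$ of the original $P_i$ among its factors. It is therefore a kernel, and $\|B^\circ\|_{(q)}^q\le t_{qr}$ by~\eqref{Holder}, where $(t_q)$ refers to~$\M$. By monotonicity, $r\,t_{qr}\le t_{(q-1)r+1}+\dots+t_{qr}$. Summing over $q\ge2$ gives the second claim.
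\end{proof}

\subsection{Proof of Proposition~\ref{P_main}}

Let $\sigma$ be the largest $k$ for which $\ell_k\ge8$ or $k=2$. Apply Lemma~\ref{L_glue} at each step $k>\sigma$, and Lemma~\ref{L_rounds} with $m=0,1,2$. This gives
\[
D(\M)\le\IE D(\M_\sigma)+9\theta .
\]
If $\sigma=2$, then $D(\M_\sigma)\le2\theta$ by~\eqref{apriori}. Otherwise, Lemmas~\ref{L_per} and~\ref{L_rounds} give $D(\M_\sigma)\le\Delta(\M_\sigma)+\theta+K\theta/7$. Hence
\begin{equation}\label{step1}
D(\M)\le11\theta+\frac{K\theta}7+\IE\big[\Delta(\M_\sigma);\ \sigma\ge3\big].
\end{equation}

To bound the last term, continue gluing and use Lemma~\ref{L_Delta}. For $3\le k\le\sigma$, the number $\eta$ of that lemma is at most $1/k+\sqrt{(1+K)\theta/\ell_k}$. Put $\Gamma=2e^\theta(1+K)^{1/6}$. Using $\theta^{1/6}\le e^{\theta/3}$, and~\eqref{Deltatriv} for~$\M_2$, we get
\[
\IE\big[\Delta(\M_\sigma);\ \sigma\ge3\big]\le\ln2+\IE\sum_{k=3}^n\frac{(1\wedge\Gamma k^{-1/3})+(1\wedge\Gamma\ell_k^{-1/6})}{k-1}.
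\]
Group the first summands according to $2^m\le k<2^{m+1}$, and the second according to $2^m\le\ell_k<2^{m+1}$. In each group the weights $1/(k-1)$ have expected total at most~$\frac32$, by Lemma~\ref{L_rounds} in the second case. So the last expectation is at most
\[
3\sum_{m\ge0}\big(1\wedge\Gamma2^{-m/6}\big)\le3(6\log_2\Gamma+11)\le51+26\theta+3\log_2(1+K).
\]
Together with~\eqref{step1}, this shows that
\begin{equation}\label{step2}
D(\M)\le52+37\theta+3\log_2(1+K)+\frac{K\theta}7 .
\end{equation}

For small~$\theta$ we remove the additive constants by taking a tensor power. Let $0<\theta<1$ and $m=\lfloor1/\theta\rfloor\ge1/(2\theta)$. Consider the system $\M'=(B_i^{\otimes m},P_i^{\otimes m})_i$, which has the same size as~$\M$. Its variables form $m$ copies of~$Z$ sharing one cycle, and its reference measure is $\mu^{\otimes m}$. By superadditivity, $D(\M')\ge mD(\M)$. Singular values multiply under tensor products, so
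\[
\Theta(\M')=\sum_{q\ge2}\big((1+t_q)^m-1\big)\le e^{m\theta}-1<2 .
\]
Applying~\eqref{step2} to~$\M'$, we obtain
\[
\frac{D(\M)}\theta\le2D(\M')\le252+6\log_2(1+K)+\frac{4K}7 .
\]
For $\theta\ge1$, the same bound on $D(\M)/\theta$ follows directly from~\eqref{step2}. For $\theta=0$ we have $D(\M)=0$. By the definition of~$K$, the right-hand side is therefore at least~$K$. Since $K$ is finite,
\[
K\le588+14\log_2(1+K),
\]
which forces $K\le750$. As $N$ was arbitrary, the proof is complete.\qed

\section{Proof of Theorem~\ref{T1}}\label{S_T1}

\subsection{The upper bound}

Suppose first that $\V=\Pi$, $p\in L^2$ and $s_1<1$. Consider the system with items $0,1,\dots,n$ in which every $B_i$ is the identity, $P_0$ is trivial, and $P_1=\dots=P_n=P$. It has $\Theta(\M)=\sum_{q\ge2}\sum_js_j^q=\Theta$. The sequence $u_{c(0)},\dots,u_{c^n(0)}$ is distributed as $X_1,\dots,X_n$. So $\sum_{i=1}^n\delta_{u_i}$ has the law of~$L_n^X$, while under~$\mu$ it has the law of~$L_n^Y$. By Proposition~\ref{P_main},
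\begin{equation}\label{KLbound}
\KL(L_n^X\,\|\,L_n^Y)\le750\,\Theta .
\end{equation}

To prove~\eqref{upper} we may assume $\|p-1\|_2\le\frac1{20}$, so that $s_1\le\frac1{20}$. For the stationary chain, Pinsker's inequality, \eqref{KLbound} and~\eqref{Theta} give
\[
\dtv(L_n^X,L_n^Y)^2\le375\cdot\tfrac{20}{19}\,\|p-1\|_2^2\le400\,\|p-1\|_2^2 .
\]
Changing the starting law from $\Pi$ to~$\V$ moves the law of the trajectory by at most $\|\V-\Pi\|_{\TV}$. This proves~\eqref{upper}.

\subsection{The lower bound}

We begin with a degenerate case.

\begin{lem}\label{L_deg}
If $\V\ll\Pi$ and $\|Pf\|_2=\|f\|_2>0$ for some $f\in L^2_0$, then $\dtv(L_n^X,L_n^Y)\to1$.
\end{lem}

\begin{proof}
For the stationary chain, $\IE(f(X_{i+1})-Pf(X_i))^2=\|f\|_2^2-\|Pf\|_2^2=0$. Let $g=f-Pf$. If $g\ne0$, then $L_n^X(g)=f(X_1)-f(X_{n+1})$, and we consider the event $\{|L_n(g)|>n^{1/4}\}$. If $g=0$, then $L_n^X(f)=nf(X_1)$, and we consider $\{0<|L_n(f)|\le n^{3/4}\}$. In both cases the probability tends to~$1$ for~$Y$, by the central limit theorem. It tends to~$0$ for the stationary chain, hence also for any $\V\ll\Pi$.
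\end{proof}

We need two known results.
\begin{itemize}
\item For a stationary ergodic chain and $f=g-Pg$ with $g\in L^2(\Pi)$, the variable $n^{-1/2}L_n^X(f)$ converges in law to $\mathcal N(0,\|g\|_2^2-\|Pg\|_2^2)$; see~\cite{GL}.
\item For a covariance matrix~$S$, the total variation distance between $\mathcal N(0,S)$ and $\mathcal N(0,I)$ is at least $\frac1{100}(1\wedge\|S-I\|_{(2)})$; see~\cite[Theorem~1.1]{DMR}. (For singular~$S$ the distance is~$1$.)
\end{itemize}

Let the chain be reversible and, for now, stationary. We claim that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\dtv(L_n^X,L_n^Y)\ge\tfrac1{100}\big(1\wedge\|p-1\|_2\big).
\end{equation}
By Lemma~\ref{L_deg}, we may assume that $P$ fixes no nonzero element of~$L^2_0$. Then the chain is ergodic, and the symmetric operator $T=2P(I-P)^{-1}$ is defined on the dense subspace $\mathcal H=(I-P)L^2_0$ of~$L^2_0$. Take orthonormal $f_1,\dots,f_d\in\mathcal H$. By the first result and the Cram\'er--Wold device,
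\begin{equation}\label{CLT}
n^{-1/2}\big(L_n^X(f_j)\big)_{j\le d}\Longrightarrow\mathcal N\big(0,\ I+(\langle f_j,Tf_l\rangle)_{j,l}\big),
\end{equation}
whereas the limit for~$Y$ is $\mathcal N(0,I)$.

Let $\rho$ be the supremum of $(\sum_{j,l}\langle f_j,Tf_l\rangle^2)^{1/2}$ over all such families. Total variation is lower semicontinuous under weak convergence, so the left-hand side of~\eqref{liminf} is at least $\frac1{100}(1\wedge\rho)$. If $\rho<\infty$, then $T$ extends to a Hilbert--Schmidt operator on~$L^2_0$ with $\|T\|_{(2)}=\rho$. Since $2P=T(I-P)$ on~$L^2_0$ and $\|I-P\|\le2$, we get $\|p-1\|_2\le\rho$. This proves~\eqref{liminf}.

For a general~$\V$, let $d_*$ be the supremum in~\eqref{lower}. The case $n=1$ gives $\|\V-\Pi\|_{\TV}\le d_*$. The distances for the stationary chain are then at most $2d_*$, so $1\wedge\|p-1\|_2\le200d_*$ by~\eqref{liminf}. Adding the two bounds gives~\eqref{lower}.\qed

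\subsection{Proof of Proposition~\ref{P1}}

Let $a=p-1$, and let $\mathsf S$ denote averaging over the permutations of $Y_1,\dots,Y_n$. Events defined by the local times are symmetric, so
\[
2\,\dtv(L_n^X,L_n^Y)\le\Big\|\sum_{\emptyset\ne A\subset\{1,\dots,n-1\}}\mathsf Sf_A\Big\|_2,\qquad f_A=\prod_{i\in A}a(Y_i,Y_{i+1}).
\]
An expansion of this kind is used for permutation mixtures in~\cite{HNW}. The terms with $|A|=1$ add up to $\frac2n\sum_{i<j}(\bar p-1)(Y_i,Y_j)$. The summands are orthogonal, so this has norm at most $\sqrt2\,\|\bar p-1\|_2$.

There are $\binom{r-1}{j-1}\binom{n-r}j$ sets $A$ with $r$ elements and $j$ maximal runs of consecutive integers. For such a set, $\|f_A\|_2\le\eps^r$. The function $f_A$ depends on $r+j$ variables, and it is centered in each of the $2j$ variables at the ends of the runs. Its Hoeffding decomposition therefore has only components of order $d\ge2j$, with at most $\binom{r+j}d$ of order~$d$.

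The operator $\mathsf S$ multiplies the squared norm of a component of order~$d$ by at most $\binom nd^{-1}$, and different orders remain orthogonal. By the Cauchy--Schwarz inequality,
\[
\|\mathsf Sf_A\|_2^2\le\eps^{2r}\max_{2j\le d\le r+j}\frac{\binom{r+j}d}{\binom nd}=\eps^{2r}\,\frac{\binom{r+j}{2j}}{\binom n{2j}} .
\]
Now $\binom{n-r}j^2\le\binom nj\binom{n-j}j=\binom n{2j}\binom{2j}j$, and $\binom{2j}j\binom{r+j}{2j}\le3^{r+j}$. So the terms with $|A|=r$ have total norm at most
\[
\eps^r\sum_{j=1}^r\binom{r-1}{j-1}3^{(r+j)/2}=3(3+\sqrt3)^{r-1}\eps^r\le3\cdot5^{r-1}\eps^r .
\]
For $\eps\le\frac1{10}$, the sum over $r\ge2$ is at most $30\eps^2$.\qed

\section{Proof of Theorem~\ref{T2}}\label{S_T2}

The upper bound in~(i) is~\eqref{KLbound}. For the lower bound, apply~\eqref{CLT} to eigenfunctions of~$P$ with eigenvalues $s_1,\dots,s_d$. The limiting covariance is diagonal, with entries $(1+s_j)/(1-s_j)$. Relative entropy is jointly lower semicontinuous under weak convergence, so
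\[
\liminf_{n\to\infty}\KL(L_n^X\,\|\,L_n^Y)\ge\sum_{j\le d}\Big(\frac{s_j}{1-s_j}-\frac12\ln\frac{1+s_j}{1-s_j}\Big)\ge\sum_{j\le d}\frac{s_j^2}{1-s_j^2}.
\]
Here we used $\frac12\ln\frac{1+s}{1-s}\le\frac s{1-s^2}$. The supremum of the last sum over~$d$ is at least $\Theta/2$.

For~(ii), let $Q_0$ be the law of~$L_n^Y$. Let $Q$ and $Q'$ be the measures induced by~$L_n^X$ when the chain starts from $\Pi$ and from $\V\wedge\Pi$, respectively. Then $Q'$ has mass~$\alpha$, and it lies below both $Q$ and the actual law of~$L_n^X$. Let $R'\le R$ be the densities of $Q'$ and~$Q$ with respect to~$Q_0$. By Jensen's inequality,
\begin{align*}
1-\dtv(L_n^X,L_n^Y)&\ge\int(R'\wedge1)\,dQ_0=\int e^{-\ln^+R'}\,dQ'\\
&\ge\alpha\exp\Big(-\frac1\alpha\int\ln^+R\,dQ\Big).
\end{align*}
Since $x\ln x\ge-1$, the last integral is at most $1+\KL(Q\|Q_0)\le1+750\,\Theta$.

For~(iii), the operator $P$ is compact, so its norm on~$L^2_0$ is attained. Hence Lemma~\ref{L_deg} applies.\qed

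\medskip
We do not claim that the dependence on $1-s_1$ in~(ii) is optimal. However, the natural strengthening is false. Both the Gaussian limit and~\cite{BH} suggest replacing $\Theta$ in~(ii) by a universal multiple of $\Lambda=-\sum_j\ln(1-s_j^2)$.

To rule this out, take the directed graph on $2d$ vertices with edges $x_1\to\dots\to x_d$ and $x_d\to z_l\to x_1$, $1\le l\le d$. Let $\mathcal G$ be the generator with unit rates on these edges, let $P=I+\delta\mathcal G$, and let $\delta\to0$. Since $I-P^*P=-\delta(\mathcal G+\mathcal G^*)+O(\delta^2)$, we have $\Lambda\sim(2d-1)\ln(1/\delta)$. Visiting every state takes at least $d^2-1$ jumps. By time $n=\lceil\delta^{-1/2}\rceil$, the chain does so with probability $O(\delta^{(d^2-1)/2})$, whereas $Y$ fails to do so with probability exponentially small in~$n$. Thus $-\ln(1-\dtv(L_n^X,L_n^Y))/\Lambda$ is asymptotically at least $(d^2-1)/(4d-2)$, which is unbounded in~$d$.

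\end{document}
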